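\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\be}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\tops}[1]{\texorpdfstring{#1}{}}

\begin{document}

\title{A Short Proof of Tomaszewski's Conjecture on\\ Randomly Signed Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller and Klein proved Tomaszewski's conjecture: a sum $X=\sum_i a_ix_i$ of independent uniform signs with $\sum_i a_i^2=1$ satisfies $\Pr[|X|\le 1]\ge 1/2$. We give a short, self-contained proof that can be checked entirely by hand.

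The main tool is a truncated Chebyshev inequality for Rademacher sums, derived from Stein's identity. It replaces both the Berry--Esseen estimates and the segment comparison theorem of the original proof.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{Rademacher sum} is a random variable $\sum_i a_ix_i$, where the weights $a_i$ are real and the $x_i$ are independent and uniform in $\{-1,1\}$. The following question of Tomaszewski was published by Guy~\cite{Guy86} in 1986.

\begin{question}
Does every Rademacher sum lie within one standard deviation of $0$ with probability at least $1/2$?
\end{question}

The example $(x_1+x_2)/\sqrt2$ shows that $1/2$ cannot be increased. Holzman and Kleitman~\cite{HK92} obtained the bound $3/8$, and Ben-Tal, Nemirovski and Roos~\cite{BNR02} independently obtained $1/3$ by a stopping time argument. The bound was raised to $13/32$ by Boppana and Holzman~\cite{BH17}, to $0.427$ by Boppana, Hendriks and van Zuijlen~\cite{BHZ21}, and to $0.46$ by Dvo\v{r}\'ak, van Hintum and Tiba~\cite{DHT20}.

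Keller and Klein~\cite{KK22} answered the question affirmatively, and theirs is the only proof we know of. It treats small weights by a refined Berry--Esseen inequality, whose application requires numerical integration by computer. It treats intermediate weights by a segment comparison theorem, proved with intricate injections on the discrete cube, followed by a long case analysis. The details occupy seven appendices.

\subsection{Our results}

We give a much shorter proof of the full theorem.

\begin{theorem}[Keller and Klein]\label{thm:main}
Every Rademacher sum $X=\sum_{i=1}^n a_ix_i$ with $\sum_i a_i^2=1$ satisfies
\[
\Pr[|X|\le 1]\ge 1/2 .
\]
\end{theorem}

The proof uses no Gaussian approximation, no computer, and no result from the literature. It still has five cases, but each takes about a page or less, with all calculations included.

\subsection{Our tools}

\paragraph{A truncated Chebyshev inequality.}
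The following inequalities bound the probability of a segment from below in terms of the mass lying beyond it. We write $\ell(\cdot)$ for length.

\begin{theorem}\label{thm:trunc}
Let $Z$ be a Rademacher sum with variance $v$, whose weights have absolute value at most $M$.
\begin{enumerate}
\item[(a)] For every $t\ge M$,
\[
v\Pr[|Z|\le t]\ \ge\ \be\big[\,|Z|\min(|Z|,\,t-M)\,\big].
\]
\item[(b)] For every closed segment $J$ with $\ell(J)\ge 2M$,
\[
v\Pr[Z\in J]\ \ge\ \tfrac14\,\be\big[\,|Z|\cdot\ell\big(J\cap[-|Z|,|Z|]\big)\big].
\]
\end{enumerate}
\end{theorem}

As $t\to\infty$, part (a) becomes $v\ge\be[Z^2]$, the source of Chebyshev's inequality. The proof applies a standard identity from Stein's method, the one behind the zero-bias transformation of Goldstein and Reinert~\cite{GR97}, to a piecewise linear function. Such test functions are classical in the concentration inequality approach to that method (see~\cite{CGS11}), where they bound the probability of a segment from above. We use them in the opposite direction.

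\paragraph{Elimination of variables.}
As in~\cite{DHT20,KK22}, we condition on the signs of a few largest weights, which turns the theorem into a linear inequality between tail probabilities of the remaining sum. In~\cite{DHT20}, such inequalities were studied by linear programming. In three of our cases we use explicit nonnegative combinations of the second moment identity and the inequalities of Theorem~\ref{thm:trunc}. These combinations are the new part of the proof.

\paragraph{Induction.}
The other two cases follow ideas of Keller and Klein. Section~\ref{sec:large} is a shortened form of their semi-inductive argument~\cite[Section~5]{KK22}, which builds on the stopping time of~\cite{BNR02}. Section~\ref{sec:five} adapts their five-variable argument~\cite[Appendix~E]{KK22} to a different range of weights. Both are proved here in full.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} sets up the induction and lists the cases. Section~\ref{sec:trunc} proves Theorem~\ref{thm:trunc} and explains how it is applied. The cases are settled in Sections~\ref{sec:large}--\ref{sec:remaining}, and Section~\ref{sec:open} contains two questions.

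\section{Preliminaries and Structure of the Proof}\label{sec:prelim}

\subsection{Notation}

\paragraph{Setting.}
We may assume $a_1\ge\dots\ge a_n>0$, and we put $a_i=0$ for $i>n$. By symmetry, Theorem~\ref{thm:main} is equivalent to
\begin{equation}\label{eq:goal}
\Pr[X>1]\le 1/4 .
\end{equation}
We write $z_+=\max(z,0)$, and throughout the paper
\[
s=a_1+a_2,\qquad d=a_1-a_2,\qquad u=1-s,\qquad Z_m=\sum_{i>m}a_ix_i,\qquad v_m=\var(Z_m).
\]
In particular, $v_2=1-(s^2+d^2)/2$.

\paragraph{The induction hypothesis.}
We argue by induction on $n$. After rescaling, the hypothesis says that every Rademacher sum $X'$ with fewer than $n$ terms satisfies
\begin{equation}\label{eq:IH}
\Pr[X'>r]\le 1/4\qquad\text{whenever } r>0 \text{ and } \var(X')\le r^2 .
\end{equation}
This is trivial for the empty sum, so no separate base case is needed.

\subsection{Elimination of variables}

If $Y$ is independent of $x_1,\dots,x_m$, then conditioning on these signs gives
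\begin{equation}\label{eq:elim}
2^m\Pr[b_1x_1+\dots+b_mx_m+Y>r]=\sum\Pr[Y>r\pm b_1\pm\dots\pm b_m],
\end{equation}
where the sum is over all $2^m$ choices of signs. We call the numbers $r\pm b_1\pm\dots\pm b_m$ \emph{thresholds}.

For example, let $s\le1$ and eliminate $x_1,x_2$ from $X$. The four thresholds are nonnegative and $Z_2$ is symmetric, so \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:two}
\sum_{k=1}^4\Pr[|Z_2|>t_k]\le2,\qquad\text{where}\quad (t_1,t_2,t_3,t_4)=(1-s,\ 1-d,\ 1+d,\ 1+s).
\end{equation}

\subsection{Structure of the proof}

The following five cases cover all possibilities.
\begin{description}
\item[Case 1:] $s>1$ (Section~\ref{sec:large}).
\item[Case 2:] $s\le1$ and $a_1\ge1/2$ (Section~\ref{sec:half}).
\item[Case 3:] $a_1<1/2$ and $s+a_3\le1$ (Section~\ref{sec:small}).
\item[Case 4:] $a_1<1/2$ and $s+a_3>1$, and either $s\ge11/15$ or $s+a_5\le1$ (Section~\ref{sec:three}).
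\item[Case 5:] $s<11/15$ and $s+a_5>1$ (Section~\ref{sec:five}).
\end{description}
The induction hypothesis is used only in Cases 1 and 5. The division reflects two obstacles pointed out in~\cite{DHT20,KK22}: the sums $\frac12\sum_{i\le4}x_i$ and $\frac13\sum_{i\le9}x_i$ have $\Pr[|X|<1]<1/2$. They lie on the boundaries $s=1$ and $s+a_3=1$, respectively.

\section{A Truncated Chebyshev Inequality for Rademacher Sums}\label{sec:trunc}

\subsection{Proof of Theorem~\ref{thm:trunc}}

Write $Z=\sum_i b_ix_i$, where we may assume $0<b_i\le M$. For part (a), put $J=[-t,t]$, $I=[-(t-M),\,t-M]$ and $\kappa=1$. For part (b), put $I=J$ and $\kappa=1/2$. In both parts, let
\[
h(z)=\kappa\cdot\ell\big(I\cap(-\infty,z]\big).
\]
By the symmetry of $Z$, we have $\be[Zh(Z)]=\frac{\kappa}{2}\be\big[|Z|\cdot\ell(I\cap[-|Z|,|Z|])\big]$, which is the right hand side of the desired inequality.

We claim that whenever $0<q-p\le2M$,
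\begin{equation}\label{eq:edge}
h(q)-h(p)\le\frac{q-p}{2}\big(\one_J(p)+\one_J(q)\big).
\end{equation}
If both $p$ and $q$ lie in $J$, this holds since $\kappa\le1$. If neither does, then they lie on the same side of $J$, because $\ell(J)\ge2M$, and so $h(p)=h(q)$. Suppose that exactly one of them lies in $J$. In part (b), \eqref{eq:edge} holds since $\kappa=1/2$. In part (a), the point outside $J$ is at distance more than $M$ from $I$, so $I$ covers at most half of $[p,q]$. This proves \eqref{eq:edge}.

Now let $Y_i=Z-b_ix_i$. Averaging over $x_i$ and applying \eqref{eq:edge} with $p=Y_i-b_i$ and $q=Y_i+b_i$, we get
\[
\be[b_ix_i\,h(Z)]=\frac{b_i}{2}\,\be\big[h(Y_i+b_i)-h(Y_i-b_i)\big]\le b_i^2\Pr[Z\in J].
\]
Summing over $i$ gives $\be[Zh(Z)]\le v\Pr[Z\in J]$. \qed

\subsection{Combining several thresholds}

Let $Z,v,M$ be as in Theorem~\ref{thm:trunc}. Call a nondecreasing function $f\colon[0,\infty)\to[0,\infty)$ \emph{$t$-admissible} if
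\[
v\Pr[|Z|\le t]\ge\be\big[|Z|f(|Z|)\big].
\]
The zero function is always admissible. By the two parts of Theorem~\ref{thm:trunc},
\begin{equation}\label{eq:adm}
\begin{aligned}
\min\big(z,(t-M)_+\big)\quad&\text{is $t$-admissible for all } t\ge0,\\
\tfrac12\min(z,t)\quad&\text{is $t$-admissible for all } t\ge M.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:comb}
Let $0\le t_1\le\dots\le t_m$ and $q_k=\Pr[|Z|>t_k]$. Let $f_k$ be $t_k$-admissible, let $\gamma,\lambda_1,\dots,\lambda_m\ge0$, and put $f(z)=\gamma z+\sum_k\lambda_kf_k(z)$. If real numbers $w_1,\dots,w_m$ satisfy
\begin{equation}\label{eq:cond}
t_jf(t_j)\ge v\sum_{k\le j}(w_k-\lambda_k)\qquad\text{for } j=1,\dots,m,
\end{equation}
then $\sum_k w_kq_k\le\gamma+\sum_k\lambda_k$.
\end{lemma}

\begin{proof}
If $v=0$, all the $q_k$ vanish, so assume $v>0$. Since $zf(z)$ is nonnegative and nondecreasing, \eqref{eq:cond} implies $zf(z)\ge v\sum_{k:\,t_k<z}(w_k-\lambda_k)$ for all $z\ge0$. Substituting $z=|Z|$ and taking expectations, we obtain
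\[
v\sum_k(w_k-\lambda_k)q_k\le\be\big[|Z|f(|Z|)\big]\le v\gamma+v\sum_k\lambda_k(1-q_k).
\]
Dividing by $v$ and rearranging completes the proof.
\end{proof}

Unless stated otherwise, we take all $w_k$ to be $1$, and any unspecified multiplier $\gamma$ or $\lambda_k$ to be $0$. The next example is not needed later, but it shows the method at its simplest.

\begin{example}
Suppose $a_1\le1/4$. After eliminating $x_1$, we need $q_1+q_2\le1$ for $Z=Z_1$ and $(t_1,t_2)=(1-a_1,1+a_1)$. Here $v=t_1t_2$. Take $\lambda_1=\lambda_2=1/2$ and $f_k(z)=\min(z,t_k-a_1)$. Then $f(t_1)=1-\frac32a_1\ge t_2/2$ and $f(t_2)=t_1$. These are exactly the two conditions \eqref{eq:cond}, so Theorem~\ref{thm:main} holds in this range.
\end{example}

\section{Theorem~\ref{thm:main} for \tops{$a_1+a_2>1$}, by Induction}\label{sec:large}

\paragraph{Elimination step.}
Let $\delta=s-1>0$. By symmetry, $\Pr[Z_2>-\delta]=\Pr[Z_2<\delta]$. Hence \eqref{eq:elim} gives $4\Pr[X>1]=\be[N]$, where
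\[
N=\one\{Z_2<\delta\}+\one\{Z_2>1-d\}+\one\{Z_2>1+d\}+\one\{Z_2>1+s\}.
\]
We must show that $\be[N]\le1$.

\paragraph{Stopping time step.}
Reveal $x_3,x_4,\dots$ until the partial sum $y=\sum_{i=3}^ka_ix_i$ first satisfies $y\ge\delta$. If this never happens, then $Z_2<\delta\le1-d$, and so $N=1$. Otherwise, condition on the revealed signs, so that $k$ and $y$ are fixed and $Z_2=y+Z_k$. The minimality of $k$ gives $y-\delta<a_k$. Consequently,
\[
0<y<a_1+a_2+a_3-1\le\sqrt3-1<1\qquad\text{and}\qquad\sum_{i=3}^ka_i^2\ge a_k\sum_{i=3}^ka_i\ge(y-\delta)y .
\]

\paragraph{Inductive step.}
Let $r=1-y>0$ and $X'=(a_1-y)x_1+(a_2-y)x_2+Z_k$. This sum has fewer than $n$ terms, and
\[
\var(X')=1-2sy+2y^2-\sum_{i=3}^ka_i^2\le(1-y)^2-\delta y\le r^2 .
\]
Its thresholds $r\pm(a_1-y)\pm(a_2-y)$ are $y-\delta$, $\ 1-d-y$, $\ 1+d-y$ and $1+s-3y$. By the symmetry of $Z_k$, the conditional expectation of $N$ is
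\[
\Pr[Z_k>y-\delta]+\Pr[Z_k>1-d-y]+\Pr[Z_k>1+d-y]+\Pr[Z_k>1+s-y].
\]
As $y>0$, this is at most $4\Pr[X'>r]$ by \eqref{eq:elim}, and hence at most $1$ by \eqref{eq:IH}. This settles Case~1.

\section{Theorem~\ref{thm:main} for \tops{$a_1\ge1/2$}, \tops{$a_1+a_2\le1$}}\label{sec:half}

We prove \eqref{eq:two}. Write $v=v_2$ and $\eps=1-a_1$, so that $a_2\le\eps\le a_1$, $\ t_1=\eps-a_2$ and $t_2=\eps+a_2$.

\paragraph{Choice of multipliers.}
Apply Lemma~\ref{lem:comb} to $Z_2$, with $M=a_2$, the functions $f_k(z)=\min(z,(t_k-a_2)_+)$, and
\[
\lambda_1=1,\qquad\lambda_2=\frac{2d}{1+d},\qquad\gamma=\frac{1-d}{1+d}.
\]
The multipliers add up to $2$, so it remains to check \eqref{eq:cond}. This is trivial for $j=1$. For $z\ge t_2$, we have
\[
(1+d)f(z)\ge g(z):=(\eps-2a_2)_++2d\eps+t_2z .
\]
The conditions for $j=2,3,4$ therefore follow, respectively, from
\[
g(t_2)\ge v,\qquad t_3\,g(t_3)\ge2v,\qquad t_4\,g(t_4)\ge(3+d)v .
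\]

\paragraph{The condition for $j=2$.}
We have $g(t_2)\ge2d\eps+t_2^2=v+2a_2^2\ge v$.

\paragraph{The condition for $j=3$.}
Since $t_2t_3=v+2a_1a_2\ge v+2\eps a_2$, we have $g(t_3)\ge v+2a_1\eps$. Using $v=2a_1\eps+t_1t_2$, we get
\[
t_3\,g(t_3)-2v\ge(1+d)\,2a_1\eps-(1-d)v=4da_1\eps-t_1t_2^2 .
\]
This is nonnegative, because $t_1\le d$ and $t_2^2\le t_2\le2\eps\le4a_1\eps$.

\paragraph{The condition for $j=4$.}
Since $t_2t_4=v+2a_2+2a_2^2$, we have $g(t_4)\ge(1+2d)\eps+v$. Also $t_4\eps\ge1-a_1^2\ge v$. Therefore
\[
t_4\,g(t_4)\ge(1+2d+t_4)v=(2+d+2a_1)v\ge(3+d)v .
\]
This settles Case~2.

\section{Theorem~\ref{thm:main} for \tops{$a_1<1/2$}, \tops{$a_1+a_2+a_3\le1$}}\label{sec:small}

Again we prove \eqref{eq:two}, with $v=v_2$. In this range $t_1=u\ge a_3$ and $t_4=2-u$, and
\begin{equation}\label{eq:basic}
t_2-a_3\ge1-a_1\ge\max(u,\tfrac12),\qquad 2v\le2-s^2=1+2u-u^2 .
\end{equation}

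\paragraph{Choice of multipliers.}
Let $\rho=\min(1,2u^2)$. Let $\theta=1/4$ if $u\ge1/3$, and $\theta=1/2$ if $u<1/3$. Apply Lemma~\ref{lem:comb} to $Z_2$, with $M=a_3$ and
\[
f(z)=(1-\rho)\cdot\tfrac12\min(z,u)+(1+\rho)\Big((1-\theta)\min(z,t_2-a_3)+\theta\min(z,t_3-a_3)\Big).
\]
Thus $\lambda_1=1-\rho$, $\ \lambda_2=(1+\rho)(1-\theta)$ and $\lambda_3=(1+\rho)\theta$, and the three functions are admissible by \eqref{eq:adm}. The multipliers add up to $2$. The right hand sides of \eqref{eq:cond} are
\[
\rho v,\qquad(1+\rho)\theta v,\qquad v,\qquad 2v .
\]

\paragraph{The condition for $j=1$.}
By \eqref{eq:basic}, $uf(u)=(3+\rho)u^2/2$. If $\rho=1$, this equals $2u^2\ge1\ge v$. Otherwise it equals $\rho(3+2u^2)/4$. Since $u+s=1$, we have $2u^2+2s^2\ge1$, and so $3+2u^2\ge4-2s^2\ge4v$.

\paragraph{The condition for $j=2$.}
By \eqref{eq:basic}, $t_2\ge1/2$ and $f(t_2)\ge(1-\rho)u/2+(1+\rho)/2$. Hence $t_2f(t_2)\ge(1+\rho)/4$, which suffices if $u\ge1/3$.

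If $u<1/3$, then $\rho<1/3$, and so $1-\rho\ge(1+\rho)/2$. Also $d=2a_1-s\le u$, which gives $t_2\ge1-u$. Thus
\[
t_2f(t_2)\ge\frac{1+\rho}{2}\,(1-u)\Big(1+\frac u2\Big)=\frac{1+\rho}{2}\Big(1-\frac{s^2}{2}+\frac{1-3u}{2}\Big)\ge\frac{1+\rho}{2}\,v .
\]

\paragraph{The conditions for $j=3,4$.}
For $z\ge t_3$, the function $f$ has the constant value
\[
\Lambda=(1-\rho)\frac u2+(1+\rho)\big(1-a_3-(1-2\theta)d\big).
\]
As $t_4\le2t_3$, the condition for $j=3$ follows from the one for $j=4$. By \eqref{eq:basic}, it is enough to show that
\[
\Delta:=(2-u)\Lambda-(1+2u-u^2)\ge0 .
\]
Suppose first that $u\ge1/3$, so that $1-a_3-(1-2\theta)d\ge1-a_2-d/2=(1+u)/2$. If $\rho=1$, then $\Lambda\ge1+u$ and $\Delta\ge1-u\ge0$. If $\rho=2u^2$, then $\Lambda\ge\frac12+u+u^2$ and
\[
\Delta\ge u\big(2u-u^2-\tfrac12\big)\ge u\big(\tfrac59-\tfrac12\big)>0 .
\]
Now suppose that $u<1/3$. Then $\rho=2u^2$, and $a_3\le u$ gives $\Lambda\ge1-\frac12u+2u^2-3u^3$. Hence
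\[
\Delta\ge1-4u+\tfrac{11}{2}u^2-8u^3+3u^4=(1-3u)\big(1-u+\tfrac52u^2-\tfrac12u^3\big)+\tfrac32u^4>0 .
\]
This settles Case~3.

\section{The Remaining Range: \tops{$a_1<1/2$}, \tops{$a_1+a_2+a_3>1$}}\label{sec:remaining}

\subsection{The case \tops{$a_1+a_2\ge11/15$} or \tops{$a_1+a_2+a_5\le1$}}\label{sec:three}

Write $c=a_3$ and $v=v_3$. Since $a_1+a_2+a_3>1$, the Cauchy--Schwarz inequality gives $v\le2/3$. Moreover, $a_2+a_3>1/2>a_1$, so $d<c$. Finally, $c+d\le a_1<1/2$.

\paragraph{Elimination step.}
Eliminating three variables produces the thresholds $u-c$ and $u+c$, together with six positive thresholds. In increasing order, these six are
\[
(t_1,\dots,t_6)=(1-c-d,\ \ 1-c+d,\ \ 1+c-d,\ \ 1+c+d,\ \ 1+s-c,\ \ 1+s+c).
\]
Put $q_k=\Pr[|Z_3|>t_k]$. The thresholds $u\pm c$ contribute $2\Pr[Z_2>u]=1-\Pr[|Z_2|\le u]$ to the sum in \eqref{eq:elim}. Hence \eqref{eq:goal} is equivalent to
\begin{equation}\label{eq:three}
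q_1+\dots+q_6\le2+2\Pr[|Z_2|\le u].
\end{equation}

\begin{claim}\label{cl:six}
We have $q_1+\dots+q_6\le2+\eta q_5$, where $\eta=0$ if $s\ge11/15$ and $\eta=1/3$ otherwise.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:comb} to $Z_3$, with $M=c$, $\ w_5=1-\eta$, $\ \lambda_1=\dots=\lambda_4=1/2$, and
\[
f(z)=\tfrac14\min(z,t_1)+\tfrac14\min(z,t_2)+\tfrac12\min(z,1-d)+\tfrac12\min(z,1+d).
\]
This uses the second function in \eqref{eq:adm} at $t_1,t_2$, which is allowed since $t_1>1/2>c$, and the first function at $t_3,t_4$. The right hand sides of \eqref{eq:cond} are
\[
\tfrac12v,\qquad v,\qquad\tfrac32v,\qquad2v,\qquad(3-\eta)v,\qquad(4-\eta)v .
\]
Note that $f(t_2)\ge\frac34(t_1+t_2)=\frac32(1-c)$, and that $f(z)=\frac12(3-c)$ for $z\ge t_4$. The first four conditions hold because
\begin{align*}
t_1f(t_1)&=\tfrac32t_1^2\ge\tfrac38\ge\tfrac12v,\\
t_2f(t_2)&\ge\tfrac32(1-c)^2=1-3c^2+\tfrac12(1-3c)^2\ge v,\\
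t_3f(t_3)&\ge f(1)=\tfrac12(3-c-d)\ge\tfrac54\ge\tfrac32v,\\
t_4f(t_4)&\ge\tfrac12(1+c)(3-c)\ge\tfrac32\ge2v .
\end{align*}
For the last two, let $c'=\max(c,1/3)\in[1/3,1/2]$. We have $t_5\ge1+c'$ and $t_6\ge1+3c'$: use $s+c>1$ if $c\le1/3$, and $s\ge2c$ otherwise. Hence
\[
t_5f(t_5)\ge\tfrac12(1+c')(3-c')\ge\tfrac{16}{9}\ge\tfrac83v,\qquad
t_6f(t_6)\ge\tfrac12(1+3c')(3-c')\ge\tfrac83\ge4v .
\]
This proves the claim when $\eta=1/3$.

If $s\ge11/15$, we need in addition $t_5f(t_5)\ge3v$. As $v\le1-s^2/2-c^2$, we have
\[
2t_5f(t_5)-6v\ge7c^2-(4+s)c+3s^2+3s-3\ge7c^2-\tfrac{71}{15}c+\tfrac{61}{75},
\]
where the last step holds since the middle expression increases with $s$. The final quadratic is positive, as its discriminant is $(5041-5124)/225<0$.
\end{proof}

If $s\ge11/15$, then Claim~\ref{cl:six} already gives \eqref{eq:three}. Otherwise we have $u>4/15$, and by assumption $a_5\le u$. One more estimate then finishes the proof.

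\paragraph{Small ball step.}
The probability $\Pr[|Z_2|\le u]$ is the average of $\Pr[Z_4\in J]$ over the four segments $J=\pm a_3\pm a_4+[-u,u]$. Each of them has length $2u\ge2a_5$ and is contained in $[-1,1]$. Theorem~\ref{thm:trunc}(b) therefore gives
\[
\tfrac23\Pr[Z_4\in J]\ge v_4\Pr[Z_4\in J]\ge\tfrac u2\Pr[|Z_4|>1].
\]
If $|Z_3|>t_5$, then $|Z_4|>1+s-a_3-a_4\ge1$. It follows that
\[
2\Pr[|Z_2|\le u]\ge\tfrac32u\,q_5\ge\tfrac25q_5\ge\tfrac13q_5 .
\]
Together with Claim~\ref{cl:six}, this proves \eqref{eq:three} and settles Case~4.

\subsection{The case \tops{$a_1+a_2<11/15$} and \tops{$a_1+a_2+a_5>1$}}\label{sec:five}

Write $Z=Z_5$ and $v=v_5$. The assumptions give $a_5>4/15$, and therefore $a_1<7/15$. They also give $a_3+a_4<11/15$ and $a_3\le s/2<6/15$. By Cauchy--Schwarz, $a_1^2+a_2^2+a_5^2\ge1/3$, so
\begin{equation}\label{eq:v5}
v\le\tfrac23-\tfrac12(a_3+a_4)^2<\tfrac23-\tfrac{32}{225}<\tfrac{8}{15}.
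\end{equation}

\paragraph{Elimination step.}
For $A\subseteq\{1,\dots,5\}$, let
\[
T_A=1+\sum_{i\in A}a_i-\sum_{i\in\{1,\dots,5\}\setminus A}a_i,\qquad p_A=\Pr[Z>T_A].
\]
We write sets as strings of digits. By \eqref{eq:elim}, we must show that $\sum_Ap_A\le8$. We divide the $32$ sets into groups of sizes $12$, $2$ and $18$, and bound their contributions by $6$, $1/2$ and $3/2$.

\paragraph{Pairing step.}
Each of the six pairs
\[
(\emptyset,345),\quad(1,25),\quad(2,34),\quad(3,45),\quad(4,35),\quad(5,24)
\]
consists of disjoint sets $A,B$ whose union misses exactly two indices $i,j$. Then $T_A+T_B=2(1-a_i-a_j)\ge0$, and so $p_A+p_B=\Pr[Z>T_A]+\Pr[Z<-T_B]\le1$. These twelve sets contribute at most $6$.

\paragraph{Inductive step.}
Let $r=1-a_5$ and $D=a_1-a_2-a_3+a_4$, so that $T_{14}=r+D$ and $T_{23}=r-D$. Since $a_5(1-a_5)\le a_4(a_1+a_2)$, we have
\begin{align*}
r^2-D^2-v&=\sum_{i=1}^4a_i^2-D^2-2a_5(1-a_5)\\
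&\ge\sum_{i=1}^4a_i^2-D^2-2a_4(a_1+a_2)
=2(a_1-a_3)(a_2-a_4)+2a_1(a_3-a_4)\ge0 .
\end{align*}
Thus \eqref{eq:IH} applies to $Dx_1+Z$, which has $n-4$ terms, and gives
\[
p_{14}+p_{23}=2\Pr[Dx_1+Z>r]\le1/2 .
\]
The same calculation shows that $1-a_5\ge\sqrt v$.

\paragraph{Chebyshev step.}
Number the remaining sets $A_1,\dots,A_{18}$ in the order of the table below. We claim that $T_{A_j}\ge\sqrt{jv/3}$ for every $j$. By \eqref{eq:v5}, a positive threshold $T$ satisfies this bound as soon as $(15T)^2\ge40j$. In each row, the first set has the smallest threshold, so only that threshold needs to be estimated.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l|c}
\text{Sets} & j & \text{Lower bound on the thresholds} & (15T)^2\ge40j\\ \hline
15 & 1 & 1+a_5-a_3-a_4\ge8/15 & 64\ge40\\
13,\ 12 & 2\text{--}3 & 1-a_5\ge\sqrt v & \\
245,\ 235,\ 234 & 4\text{--}6 & 1-a_1+2a_5\ge16/15 & 256\ge240\\
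145 & 7 & 1-a_3+2a_5\ge17/15 & 289\ge280\\
135,\ 134 & 8\text{--}9 & 1+a_5\ge19/15 & 361\ge360\\
125,\ 124,\ 123 & 10\text{--}12 & 2-a_3-a_4\ge2\sqrt v & \\
2345 & 13 & 1-a_1+4a_5\ge24/15 & 576\ge520\\
1345,\ 1245,\ 1235,\ 1234,\ 12345 & 14\text{--}18 & 1+3a_5\ge27/15 & 729\ge720
\end{array}
\]
The second row uses the previous step. The sixth row uses $a_1+a_2+a_5>1$ and the first inequality in \eqref{eq:v5}, which gives
\[
(2-a_3-a_4)^2-4v\ge3\big(a_3+a_4-\tfrac23\big)^2\ge0 .
\]
Now apply Lemma~\ref{lem:comb} with $t_j=\sqrt{jv/3}$ and $\gamma=3$. Condition \eqref{eq:cond} holds with equality, so
\[
\sum_{j=1}^{18}p_{A_j}\le\frac12\sum_{j=1}^{18}\Pr[|Z|>t_j]\le\frac32 .
\]
Adding the three contributions gives $\sum_Ap_A\le8$. This settles Case~5, and Theorem~\ref{thm:main} is proved. \qed

\section{Open Problems}\label{sec:open}

\paragraph{Fewer cases.}
Cases 2--4 rest on the same lemma with different multipliers. Is there a single argument that covers the whole range $a_1+a_2\le1$?

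\paragraph{Lower bounds on the tail.}
Hollom and Portier~\cite{HP23} proved, with computer assistance, the conjecture of Hitczenko and Kwapie\'n that $\Pr[X\ge1]\ge7/64$ for every Rademacher sum $X$ of variance $1$. Theorem~\ref{thm:trunc} bounds tails from above. Can other test functions in the same identity give a proof of this lower bound that can be checked by hand?

\end{document}
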